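\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\sumstar}{\sideset{}{^\star}\sum}

\begin{document}

\title[A short proof of hybrid subconvexity]
{A short proof of hybrid subconvexity for twists of $\GL(3)\times\GL(2)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the hybrid subconvexity bound of Huang and Xu for $\GL(3)\times\GL(2)$ $L$-functions twisted by a primitive character of prime modulus. One argument covers all moduli of the delta method and all $t$. It uses no Bessel functions, no stationary phase expansions, and no analysis of character sums to composite moduli. The resulting bound is somewhat stronger in the hybrid range.
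\end{abstract}

\maketitle

\section{Introduction}

An automorphic $L$-function of analytic conductor $\mathcal C$ is $O(\mathcal C^{1/4+\varepsilon})$ on the critical line, and the subconvexity problem asks for a smaller exponent. In degrees one and two the problem is solved in every aspect (see Michel--Venkatesh \cite{MV}). In degree three, Li \cite{Li} treated self-dual forms, and Munshi \cite{MunshiIII,MunshiTwists} reached general forms with the delta method. This method also works for certain $L$-functions of degree six, but the proofs become long when two aspects vary together. Our purpose is to shorten one of them.

Let $\pi$ and $f$ be Hecke--Maass cusp forms for $\SL(3,\mathbb Z)$ and $\SL(2,\mathbb Z)$, with normalized coefficients $A(r,n)$ and $\lambda(n)$. For a primitive character $\chi$ modulo $M$, the series
\[
 L(s,\pi\times f\times\chi)=\sum_{r,n\geq1}\frac{A(r,n)\lambda(n)\chi(r^2n)}{(r^2n)^s},\qquad \Re s>1,
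\]
extends to an entire function. With $T=1+|t|$, its convexity bound at $s=1/2+it$ is $(MT)^{3/2+\varepsilon}$. For $M=1$, Munshi \cite{Munshi} lowered the exponent of $T$, and Lin--Sun \cite{LinSun} reduced it to $27/20$. For $t=0$ and $M$ prime, Sharma \cite{Sharma} obtained the exponent $23/16$; see also Lin--Michel--Sawin \cite{LMS}. Huang and Xu \cite[Theorem 1.1]{HX} showed that the two exponents hold simultaneously. We prove their theorem in the following form.

\begin{theorem}\label{thm}
Let $M$ be prime, $\chi$ a primitive character modulo $M$, and $t\in\mathbb R$. Then
\[
 L(1/2+it,\pi\times f\times\chi)\ll_{\pi,f,\varepsilon}(MT)^{\varepsilon}\big((MT)^{27/20}+M^{23/16}T\big).
\]
In particular,
\[
 L(1/2+it,\pi\times f\times\chi)\ll_{\pi,f,\varepsilon}M^{3/2-1/16+\varepsilon}(1+|t|)^{3/2-3/20+\varepsilon}.
\]
\end{theorem}

\begin{remark}
The second bound is that of \cite{HX}. The first is stronger only because we balance the parameters differently. We do not treat the companion result of \cite{HX} in which $f$ is an Eisenstein series.
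\end{remark}

\begin{remark}
The outside inputs are the approximate functional equation, the Voronoi formulas, Rankin--Selberg theory, and the theorems of Deligne and Katz, applied to one sheaf of rank two. They are stated in \S\ref{sec:prelim}. No lemma of \cite{HX,LMS,LinSun,Munshi,Sharma} is assumed.
\end{remark}

The outline of the argument (delta method, Voronoi, Cauchy, Poisson) is Munshi's \cite{Munshi}. Conductor lowering and the amplifier also originate in his work \cite{MunshiIII,MunshiTwists}, and we use them modulo $M$ as in \cite{Sharma,HX}. Three changes make the proof short.

First, we keep the sum over $r$ and let the delta method have size $Q/r$. The resulting Kloosterman sums form exactly the dual side of the $\GL(3)$ Voronoi formula, which turns them into a single additive character. This scaling, and the collapse of the character sum, appear in recent work of Han \cite{Han}, who obtains the exponent $9/7$ in the spectral aspect of $f$, without twist or amplifier. For the Voronoi formula read backwards, see Blomer--Khan \cite{BK}. What we add is that the collapse survives both the twist and the amplifier, if two of the three terms of the Hecke relation are kept together (Lemma \ref{lem:twist}).

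Second, in the spirit of \cite{BK}, we leave all integral transforms as Mellin integrals and never evaluate them. The three analytic cases of \cite[\S\S4--5]{HX}, with their successive stationary phase expansions, are replaced by Plancherel's theorem and one Hessian determinant (Lemma \ref{lem:J}).

Third, the terms that degenerate at $M$ or at an amplifying prime are controlled by their mean square (Lemma \ref{lem:mass}). They then pass through the same count as the generic terms, and this count takes one paragraph (\S\ref{sec:nonzero}).

\subsection{Sketch of the proof}
Consider a sum of length $N=(MT)^3$. We amplify with primes $\ell\sim L$, lower the conductor by $MK$, and use moduli $w\sim Q=(LN/MK)^{1/2}$. After the two Voronoi formulas, the generic part of the normalized sum looks like
\[
 \Big(\frac{MQ}{LN}\Big)^{1/2}\sum_{n\sim X}\frac{A(n,1)}{\sqrt n}\sum_{\ell\sim L}\frac{\overline{A(1,\ell)}}{L}\sum_{w\sim Q}\sum_{m\sim P}\frac{\lambda(m)}{\sqrt m}\,e\Big(\frac{n\ell\,\overline{mM}}{w}\Big)\mathcal K_{\ell,m,w}(n),
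\]
with $X=(MK)^2Q$ and $P=LMT^2/K$. The kernel $\mathcal K$ has size $K^{1/2}$. It is the product of an $M$-periodic function and a function that oscillates $K$ times. After Cauchy's inequality in $n$, the diagonal contributes $X/L$ to the square of the sum. By Poisson summation, each triple $(\ell,m,w)$ correlates with about $(LT/K)^2$ others, and each correlation has relative size $(MK)^{-1/2}$. The diagonal therefore dominates if $(LT)^4\leq MK^5$. We minimize $X/L$ subject to this and to $K,L\geq1$.

\subsection{Plan for this paper}
Section \ref{sec:prelim} collects the tools. The amplifier and the delta method are inserted in \S\ref{sec:reduction}, and the dual sum is derived in \S\ref{sec:voronoi}. In \S\ref{sec:cauchy} we remove the $\GL(3)$ coefficients and bound the local correlations. The frequencies are counted in \S\S\ref{sec:zero}--\ref{sec:nonzero}, and \S\ref{sec:end} concludes.

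\medskip
\textbf{Notation.}
Implied constants may depend on $\pi$, $f$, $\varepsilon$ and on orders of differentiation or decay. We write $a\lle b$ for $a\ll(MT)^{O(\varepsilon)}b$, and $n\sim N$ for $N\leq n<2N$. Negligible means $O((MT)^{-100})$. We put $e(x)=e^{2\pi ix}$, $\omega(n)=\chi(n)n^{-it}$ and $\lambda(-n)=\lambda(n)$. Arithmetic functions vanish at non-integers. A star restricts a sum to invertible residues, and $S(a,b;c)$ is the Kloosterman sum.

\section{Preliminaries}\label{sec:prelim}

\subsection{Automorphic forms}
We have $A(n,r)=\overline{A(r,n)}$ and, for $\ell$ prime,
\begin{equation}\label{hecke}
\begin{split}
 \lambda(\ell)\lambda(n)&=\lambda(\ell n)+\lambda(n/\ell),\\
 A(1,\ell)A(r,n)&=A(r,\ell n)+A(\ell r,n/\ell)+A(r/\ell,n).
\end{split}
\end{equation}
The Rankin--Selberg bounds are
\begin{equation}\label{RS}
 \sum_{n\leq y}\lambda(n)^2\ll y,\qquad \sum_{r^2n\leq y}|A(r,n)|^2\ll y;
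\end{equation}
see \cite{Goldfeld} for these facts. We also use the prime number theorem \cite{LWY,WY}
\begin{equation}\label{PNT}
 \sum_{p\leq y}|A(1,p)|^2\log p=(1+o(1))y.
\end{equation}

\subsection{$L$-functions}
The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and a dyadic partition give
\begin{equation}\label{AFE}
 L(1/2+it,\pi\times f\times\chi)\lle1+\sup_V\sup_{N\leq(MT)^{3+\varepsilon}}|S(N)|,
\end{equation}
where $V$ runs over smooth functions supported in $[1,2]$ with $V^{(j)}\ll_j1$, and
\[
 S(N)=\frac1{\sqrt N}\sum_{r,n\geq1}A(r,n)\lambda(n)\omega(r^2n)V\Big(\frac{r^2n}{N}\Big).
\]

\subsection{Summation formulas}
Let $*$ stand for $\pi$ or $f$, of degree $n_*=3$ or $2$. Its Langlands parameters $\kappa_j$ satisfy $|\Re\kappa_j|<1/2$ and are permuted by $\kappa\mapsto-\bar\kappa$. With $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, put
\[
 \gamma_{*,\delta}(s)=\prod_{j=1}^{n_*}\frac{\Gamma_{\mathbb R}(1-s+\kappa_j+\delta)}{\Gamma_{\mathbb R}(s-\kappa_j+\delta)},\qquad\delta\in\{0,1\}.
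\]
These functions are holomorphic for $\Re s\leq1/2$, and $\gamma_{*,\delta}(1/2+i\tau)=e^{i\phi_*(\tau)}$ with $\phi_*=\phi_{*,\delta}$ real. Stirling's formula gives
\begin{equation}\label{gamma}
 \gamma_{*,\delta}(\sigma+i\tau)\ll_\sigma(1+|\tau|)^{n_*(1/2-\sigma)}\qquad(\sigma\leq1/2)
\end{equation}
and, for $|\tau|\geq1$ and $j\geq2$,
\begin{equation}\label{stirling}
 \phi_*''(\tau)=-\frac{n_*}{\tau}+O(\tau^{-2}),\quad \phi_*'''(\tau)=\frac{n_*}{\tau^2}+O(|\tau|^{-3}),\quad \phi_*^{(j)}(\tau)\ll|\tau|^{1-j}.
\end{equation}

The additive twists of $\sum_n\lambda(n)n^{-s}$ and $\sum_nA(r,n)n^{-s}$ by rational numbers are entire and of polynomial growth in vertical strips. Their functional equations are the Voronoi formulas. Below, $\gamma_*^\pm$ denotes a fixed linear combination of $\gamma_{*,0}$ and $\gamma_{*,1}$. For $\GL(2)$, if $(a,c)=1$ and $\Re s<0$, then \cite[\S1]{MS}
\begin{equation}\label{V2}
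 \sum_{m\geq1}\frac{\lambda(m)}{m^s}e\Big(-\frac{am}c\Big)=c^{1-2s}\sum_{m\neq0}\gamma_f^{\sgn m}(s)\frac{\lambda(m)}{|m|^{1-s}}e\Big(\frac{\bar am}c\Big),
\end{equation}
the left side being defined by continuation. We use the $\GL(3)$ formula in reverse.

\begin{lemma}\label{lem:V3}
Let $q\geq1$ and $\mu\in\mathbb Z$. Put $d=(\mu,q)$, and let $x$ be the inverse of $\mu/d$ modulo $q/d$. The entire function
\[
 G(\mu,q;s)=\sum_{r\mid q}\sum_{n\geq1}\frac{rA(r,n)S(\mu,n;q/r)}{(r^2n)^s}
\]
satisfies, for $\Re s<0$,
\[
 G(\mu,q;s)=q^{2-3s}\sum_\pm\gamma_\pi^\pm(s)\sum_{n\geq1}\frac{dA(n,d)}{(d^2n)^{1-s}}e\Big(\pm\frac{nx}{q/d}\Big).
\]
\end{lemma}

\begin{proof}
The Voronoi formula of \cite{MS,GL}, for the dual form, the modulus $q/d$ and the first index $d$, reads
\[
 \sum_{n\geq1}\frac{dA(n,d)}{(d^2n)^{1-s}}e\Big(\frac{nx}{q/d}\Big)=\frac{q^{3s-2}}2\sum_\pm\Big(\frac1{\gamma_{\pi,0}(s)}\mp\frac i{\gamma_{\pi,1}(s)}\Big)G(\pm\mu,q;s).
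\]
Write this for $\mu$ and $-\mu$ and solve. One finds $\gamma_\pi^\pm=(\gamma_{\pi,0}\pm i\gamma_{\pi,1})/2$.
\end{proof}

\subsection{The delta method}
We need only the divisor switching behind the method of Duke, Friedlander and Iwaniec \cite{DFI}; compare Leung \cite{Leung}. Fix $g\in C_c^\infty((1,2))$ with $\int g=1$. For $y>0$ and $n\in\mathbb Z$,
\begin{equation}\label{delta}
 \frac1y\sum_{b\geq1,\ b\mid n}\Big\{g\Big(\frac by\Big)-g\Big(\frac{|n|}{by}\Big)\Big\}=\one_{n=0}\big(1+O(\min\{1,1/y\})\big).
\end{equation}
Indeed, for $n\neq0$ the terms cancel under $b\mapsto|n|/b$, and for $n=0$ we have a Riemann sum.

\subsection{Oscillatory integrals}
The following second derivative test is standard; the two-dimensional version is \cite[Lemma 2.9]{Han}.

\begin{lemma}\label{lem:hess}
Let $\mathcal D\subset\mathbb R^3$ be convex of diameter $O(1)$, and let $F$ be supported in $\mathcal D$ with derivatives $O(1)$ of every order $\geq0$. Let $\Psi$ be real on $\mathcal D$, with derivatives $O(1)$ of every order $\geq2$ and $|\det\Psi''|\gg1$. Then $\int Fe^{i\Theta\Psi}\ll|\Theta|^{-3/2}$.
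\end{lemma}

\begin{proof}
By a partition of unity, assume $\mathcal D$ so small that $|\nabla\Psi(p+p')-\nabla\Psi(p)|\gg|p'|$ for $p,p+p'\in\mathcal D$. The squared modulus of the integral is
\[
 \iint F(p+p')\overline{F(p)}\,e^{i\Theta(\Psi(p+p')-\Psi(p))}\dd p\dd p'.
\]
The $p$-derivatives of $\Psi(p+p')-\Psi(p)$ are $O(|p'|)$. Integration by parts bounds the $p$-integral by $O((1+|\Theta p'|)^{-4})$, whose integral is $O(|\Theta|^{-3})$.
\end{proof}

\subsection{A character sum}
Put
\[
 Z(\nu,\mu)=\sumstar_{b\bmod M}\bar\chi\big((1-\bar b)(\mu-\nu b)\big).
\]
Then $\sum_{\mu\bmod M}Z(\nu,\mu)=0$, and $|Z(\nu,\mu)|\leq1$ if $M\mid\nu\mu$. If $M\nmid\nu\mu$, then $Z(\nu,\mu)=\bar\chi(\nu)z(\nu\bar\mu)$, where
\[
 z(y)=\sum_{b_1b_2y\equiv1\bmod M}\bar\chi(1-b_1)\bar\chi(1-b_2).
\]
Note that $z(0)=0$. The use of hypergeometric sheaves for such sums is taken from \cite{LMS} and from Sawin's appendix to \cite{Sharma}.

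\begin{lemma}\label{lem:z}
For $a\in\mathbb F_M^\times$ and $b\in\mathbb F_M$,
\[
 \sum_{y\in\mathbb F_M}z(y)\overline{z(ay+b)}=\begin{cases}M^2\one_{a=1}+O(M)&\text{if }b=0,\\ O(M^{3/2})&\text{if }b\neq0.\end{cases}
\]
\end{lemma}

\begin{proof}
For a character $\psi$ of $\mathbb F_M^\times$, the sum $\sum_yz(y)\bar\psi(y)$ is the square of the Jacobi sum $J(\psi,\bar\chi)$. It has modulus $1$ if $\psi\in\{1,\chi\}$ and modulus $M$ otherwise. Parseval's identity gives the case $b=0$.

Let $b\neq0$, and let $\mathcal H$ be the hypergeometric sheaf with characters $(1,1;\bar\chi,\bar\chi)$. By Katz \cite[Theorem 8.4.2]{Katz}, it is lisse of rank two on $\mathbb P^1\setminus\{0,1,\infty\}$, tame, geometrically irreducible and pure of weight $3$. Its local monodromy is a pseudoreflection at $1$, and a unipotent block twisted by $\bar\chi$ at $\infty$. Its trace at $\bar y$ is
\[
 -\sum_{\substack{x_1,x_2,y_1,y_2\in\mathbb F_M^\times\\ x_1x_2y=y_1y_2}}\chi(y_1y_2)e\Big(\frac{x_1+x_2-y_1-y_2}M\Big)=-\Big(\sum_u\chi(u)e\Big(\frac uM\Big)\Big)^2z(y),
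\]
as one sees by putting $x_i=b_iy_i$. The pullback $\mathcal F$ of $\mathcal H$ by $y\mapsto1/y$ thus has no inertia invariants at $0$, but has some at $b$. So $\mathcal F$ is not geometrically isomorphic to its pullback by $y\mapsto ay+b$.

By Deligne's theorem \cite[Theorem 3.3.1]{Deligne} (see \cite[\S\S4--5]{FKMS}), two tame lisse sheaves of weight $3$ on an open subset of $\mathbb P^1$, geometrically irreducible and geometrically non-isomorphic, have trace functions with inner product $O(M^{7/2})$. The constant depends only on the ranks and the number of omitted points. Dividing by $M^2$ gives the claim. The omitted points contribute $O(M)$, because $z(y)\ll M^{1/2}$, by purity if $y\neq1$ and by the bound for Jacobi sums if $y=1$.
\end{proof}

\section{Reduction}\label{sec:reduction}

Let $L_0$ be a large constant depending on $\pi$, and put
\begin{gather*}
 K=\max\{1,(T^4/M)^{1/5}\},\qquad L=L_0\max\{1,M^{1/4}/T\},\\
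 Q=\Big(\frac{LN}{MK}\Big)^{1/2},\qquad Q_0=\Big(\frac{L(MT)^3}{MK}\Big)^{1/2},\qquad R=\frac{(MK)^2Q_0}{L}.
\end{gather*}
Then
\begin{equation}\label{param}
 (LT)^4\asymp MK^5,\qquad L^4\ll M,\qquad K^5\leq T^4.
\end{equation}
We have $R^{1/2}\asymp(MT)^{27/20}$ if $T\geq M^{1/4}$, and $R^{1/2}\asymp M^{23/16}T$ otherwise. By \eqref{AFE}, Theorem \ref{thm} follows from the next statement.

\begin{proposition}\label{prop}
For $N\leq(MT)^{3+\varepsilon}$ we have $S(N)\lle R^{1/2}$.
\end{proposition}

From now on $\ell$ runs over the primes $\ell\sim L$ other than $M$. Put $\alpha_\ell=\overline{A(1,\ell)}/\sum_{\ell'}|A(1,\ell')|^2$. By \eqref{PNT}, which also shows that omitting one prime is harmless,
\[
 \|\alpha\|^2:=\sum_\ell|\alpha_\ell|^2\ll\frac{\log L}L,\qquad\sum_\ell|\alpha_\ell|\ll1.
\]
Define
\[
 \lambda_{\ell,r}(n)=\lambda(n/\ell)+\one_{\ell\mid r}\lambda(\ell n)=\begin{cases}\lambda(n/\ell)&\text{if }\ell\nmid r,\\ \lambda(\ell)\lambda(n)&\text{if }\ell\mid r,\end{cases}
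\]
\[
 S_\ell(N)=\frac{\overline{\omega(\ell)}}{\sqrt N}\sum_{r,n\geq1}A(r,n)\lambda_{\ell,r}(n)\omega(r^2n)V\Big(\frac{r^2n}{\ell N}\Big).
\]
Multiply $S(N)$ by $A(1,\ell)$ and apply \eqref{hecke}. The first two terms make up $S_\ell(N)$, so
\[
 S(N)=\sum_\ell\alpha_\ell S_\ell(N)+\sum_\ell\alpha_\ell\frac{\omega(\ell^2)}\ell S(N/\ell^2).
\]
For $L_0$ large, the last sum is at most $\frac12\sup_{N'\leq N}|S(N')|$ in modulus. Also $S(N)=0$ for $N<1/2$. Hence it suffices to prove
\begin{equation}\label{goal}
 \sum_\ell\alpha_\ell S_\ell(N)\lle R^{1/2}\qquad(1/2\leq N\leq(MT)^{3+\varepsilon}).
\end{equation}

Fix $V_0\in C_c^\infty((-1,1))$ with $V_0(0)=1$, and for $k\geq1$ let
\[
 \Phi_k(y_1,y_2)=\frac1{\sqrt N}V\Big(\frac{y_1}{\ell N}\Big)V_0\Big(K\log\frac{y_1}{y_2}\Big)\Big\{g\Big(\frac kQ\Big)-g\Big(\frac{|y_1-y_2|}{kMQ}\Big)\Big\}.
\]
Applying \eqref{delta} to $(n-m)/M$ with $y=Q/r$, we get
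\[
 S_\ell(N)=\overline{\omega(\ell)}\sum_{r,b\geq1}\frac rQ\sum_{n\equiv m\bmod bM}A(r,n)\lambda_{\ell,r}(m)\omega(r^2m)\Phi_{br}(r^2n,r^2m)+\mathcal E.
\]
By \eqref{RS} we have $\lambda(\ell)^2\ll L$ and $\sum_{n\leq y}\lambda_{\ell,r}(n)^2\ll Ly$. Cauchy's inequality and \eqref{param} give
\[
 |\mathcal E|^2\ll\frac1N\cdot LN\sum_r\min\Big\{1,\frac rQ\Big\}^2\frac{L^2N}{r^2}\ll\frac{L^3N}Q=L^2MKQ\lle R.
\]
Detect the congruence by the reduced fractions $a/c$ with $c\mid bM$, and put $k=br$, $q=cr$. Only $r$ prime to $M$ contribute, and for these the conditions become $r\mid q\mid kM$. Thus
\begin{multline}\label{start}
 S_\ell(N)-\mathcal E=\frac{\overline{\omega(\ell)}}{MQ}\sum_k\frac1k\sum_{q\mid kM}\ \sum_{cr=q}r^2\sumstar_{a\bmod c}\ \sum_{n,m\geq1}A(r,n)\lambda_{\ell,r}(m)\omega(r^2m)\\
 \cdot e\Big(\frac{a(n-m)}c\Big)\Phi_k(r^2n,r^2m).
\end{multline}

Since $LN/K=MQ^2$, the function $\Phi_k$ vanishes unless $k\ll Q$. Put $U=KQ/k\gg1$. On the support of $\Phi_k$, both $\log(y_2/LN)$ and $U\log(y_1/y_2)$ are bounded, and in these two variables $\sqrt N\Phi_k$ has bounded derivatives. Hence, at $s_1=\sigma_1+i\tau$ and $s_2=\sigma_2+i(\eta-\tau)$, its double Mellin transform satisfies
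\begin{equation}\label{mellin}
 \partial_\tau^j\widetilde\Phi_k(s_1,s_2)\ll_{\sigma_1,\sigma_2,j,A}\frac{(LN)^{\sigma_1+\sigma_2}}{\sqrt N\,U^{1+j}}(1+|\eta|)^{-A}\Big(1+\frac{|\tau|}U\Big)^{-A}.
\end{equation}

\section{Applying Voronoi}\label{sec:voronoi}

We always write $w=q/(q,M)$. The condition $q\mid kM$ then means that $k=jw$ with $j\geq1$. For $m\neq0$ and $\nu\bmod q$ put
\[
 \beta_q(m,\nu)=\lambda(m)\one_{\ell\nu\equiv m\bmod q}+\ell\lambda(m/\ell^2)\one_{\ell\mid q}\one_{\nu\equiv m/\ell\bmod q}.
\]
Let $\mathfrak g=\sum_u\bar\chi(u)e(u/M)$ and $\epsilon_w=\chi(w^2)M/\mathfrak g^2$. Expand $\chi(y)^2=\sum_{u\bmod M}\psi_ue(uy/M)$, so that $\sum\psi_u=0$ and $\sum|\psi_u|^2\leq1$. For $\mu\bmod q$ define
\begin{equation}\label{B}
 B_q(m,\mu)=\begin{cases}
 \epsilon_w\bar\chi(\bar\ell m)\beta_w(m,M^2\mu)&\text{if }M\nmid q,\\[2pt]
 \epsilon_w\big\{M^{-1}Z(\bar\ell m,\mu)\beta_w(m,\mu)+\bar\chi(\mu)\beta_w(m/M^2,\bar M^2\mu)\big\}&\text{if }M\,\|\,q,\\[2pt]
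 \chi(\mu)\sum_{u\bmod M}\psi_u\beta_q(m,\mu-uw)&\text{if }M^2\mid q.
 \end{cases}
\end{equation}
On the support of $B_q$ we have
\begin{equation}\label{support}
 m\equiv\ell\mu\bmod w\quad\text{if }M\mid q,\qquad m\equiv\ell M^2\mu\bmod w\quad\text{if }M\nmid q.
\end{equation}
The point of the next lemma is that $B_q$ does not depend on the factorization $q=cr$.

\begin{lemma}\label{lem:twist}
If $q=cr$, $(a,c)=1$ and $\Re s<0$, then
\[
 \sum_{m\geq1}\frac{r\lambda_{\ell,r}(m)\chi(r^2m)}{(r^2m)^s}e\Big(-\frac{am}c\Big)=\frac{(Mw)^{1-2s}}{\ell^s}\sum_{m\neq0}\frac{\gamma_f^{\sgn m}(s)}{|m|^{1-s}}\sum_{\mu\bmod q}B_q(m,\mu)e\Big(\frac{\mu\bar a}c\Big).
\]
\end{lemma}

\begin{proof}
Let $E(a/c)$ be the left side without the factor $\chi(r^2m)$. We claim that
\begin{equation}\label{untwisted}
 E(a/c)=\frac{q^{1-2s}}{\ell^s}\sum_{m\neq0}\frac{\gamma_f^{\sgn m}(s)}{|m|^{1-s}}\sum_{\nu\bmod q}\beta_q(m,\nu)e\Big(\frac{\nu\bar a}c\Big).
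\end{equation}
If $\ell\nmid q$, this is \eqref{V2} for the fraction $a\ell/c$. If $\ell\mid c$ and $\ell\nmid r$, the first term of $\beta_q$ cancels in the $\nu$-sum, and the second gives \eqref{V2} for $a/(c/\ell)$. If $\ell\mid r$, the $\nu$-sum is $\ell\lambda(\ell)\lambda(m/\ell)e((m/\ell)\bar a/c)$ by \eqref{hecke}, and we have \eqref{V2} for $a/c$.

The left side of the lemma equals
\[
 \mathfrak g^{-1}\sum_{u\bmod M}\bar\chi(u)E\Big(\frac ac-\frac{ur^2}M\Big).
\]
If $M\mid r$, both sides of the lemma vanish: here $c\mid w$, and $B_q(m,\cdot)$ sums to zero over each class modulo $w$. So let $M\nmid r$. We apply \eqref{untwisted} to each term, noting that $\beta_{Mw}(m,\nu)=\beta_w(m,\nu)\one_{\nu\equiv\bar\ell m\bmod M}$ when $M\nmid w$.

Suppose $M\nmid q$. The fraction is $a'/(cM)$ with $a'=aM-ur^2c$, and
\[
 e\Big(\frac{\nu\overline{a'}}{cM}\Big)=e\Big(\frac{\bar M^2\nu\bar a}c\Big)e\Big(-\frac{\nu\,\overline{uw^2}}M\Big).
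\]
The sum over $u$, including $\mathfrak g^{-1}$, is $\epsilon_w\bar\chi(\nu)$. Take $\mu=\bar M^2\nu$.

Suppose $M\,\|\,q$. Write $c=Mc_1$ and $y\equiv\overline{ac_1}\bmod M$, so that
\[
 e(\mu\bar a/c)=e(\mu\,\overline{aM}/c_1)\,e(\mu y/M).
\]
The fraction is $a'/c$ with $a'=a-ur^2c_1$, and $a'c_1\equiv\bar y-uw^2\bmod M$. It is reduced exactly when $uw^2\equiv\bar y(1-\bar b)$ for some unit $b$ modulo $M$. In that case
\[
 \bar\chi(u)e\Big(\frac{\nu\overline{a'}}c\Big)=\chi(w^2)\bar\chi(1-\bar b)\,e\Big(\frac{\nu\,\overline{aM}}{c_1}\Big)\chi(y)e\Big(\frac{\nu by}M\Big).
\]
Insert $\chi(y)e(\nu by/M)=\mathfrak g^{-1}\sum_{\mu\bmod M}\bar\chi(\mu-\nu b)e(\mu y/M)$ and sum over $b$. This gives the term with $Z$ in \eqref{B}. For the remaining value of $u$ we have $\bar\chi(u)=\chi(w^2y)$, and the fraction reduces to $a\bar M/c_1$. Now \eqref{untwisted} applies with $w$ in place of $q$. Expanding $\chi(y)$ in the same way, and using $w^{1-2s}|m|^{s-1}=M(Mw)^{1-2s}|M^2m|^{s-1}$, we obtain the other term.

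Suppose $M^2\mid q$. The inverse of $a-ur^2c/M$ modulo $c$ is $\bar a+u(r\bar a)^2c/M$. So the sum over $u$ multiplies $e(\nu\bar a/c)$ by $\chi(\nu)\chi(r\bar a)^2=\chi(\nu)\sum_u\psi_ue(uw\bar a/c)$. Take $\mu=\nu+uw$.
\end{proof}

We sort the triples $(q,m,\mu)$ into three classes:
\[
 \text{(I)}\ \ q=Mw,\ M\nmid wm\mu;\qquad\text{(II)}\ \ q=Mw,\ M\mid wm\mu;\qquad\text{(III)}\ \ q=w.
\]
Class (I) is generic, and the others are small in mean square. Put $d=(\mu,q)$ and
\[
 \rho=\rho(\ell,m)=\frac{|\alpha_\ell|^2}{\|\alpha\|^2}+\frac1L+\one_{\ell\mid m}.
\]

\begin{lemma}\label{lem:mass}
For $C,P>0$, with sums over $\ell$, $w\leq2C$ and $0<|m|\leq2P$, we have
\[
 \sum_{\ell,w,m}\ \sum_{\mu\bmod w}\rho\,|\beta_w(m,\mu)|^2\ll CP,\qquad
 \sum_{\ell}\sum_{\substack{(q,m,\mu)\\ \textup{in (II), (III)}}}\rho\,\frac{q\,(d,M)}{Mw}|B_q(m,\mu)|^2\ll\frac{CP}M.
\]
\end{lemma}

\begin{proof}
For every $q$,
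\begin{equation}\label{beta2}
 \sum_{\nu\bmod q}|\beta_q(m,\nu)|^2\ll\lambda(m)^2+\one_{\ell\mid q}\one_{\ell\mid m}\big(\ell\lambda(m)^2+\ell^2\lambda(m/\ell^2)^2\big).
\end{equation}
Take $q=w$ and sum over $w$ and $m$. By \eqref{hecke} and \eqref{RS}, the terms with $\ell\mid m$ give $O(CP(1+\lambda(\ell)^2)/L)$, and all terms together give $O(CP)$. The first bound follows from $\sum_\ell(1+\lambda(\ell)^2)\ll L$.

Each part of the second sum gains $1/M$ over the first. In class (III), the gain is the factor $q/Mw$. If $M^2\mid q$, only $\mu$ prime to $M$ occur, and at most one $u$ contributes to \eqref{B} for each $(m,\mu)$. So $\sum_\mu|B_q|^2$ obeys \eqref{beta2}, and the gain comes from $M\mid w$. If $M\,\|\,q$, fix $\mu$ modulo $w$ and sum over $\mu$ modulo $M$. The term with $Z$ has $|Z|\leq1$ and gains $M^{-2}\sum_\mu(\mu,M)\leq2/M$. The other term loses $M$ from the sum over $\mu$ and gains $M^{-2}$ from $M^2\mid m$.
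\end{proof}

We now insert the Mellin inversion formula for $\Phi_k$ in \eqref{start}. Move $s_2$ to $\sigma_2=-1$ and apply Lemma \ref{lem:twist} with $s=s_2+it$. The sums over $r$, $a$ and $n$ then form $G(\mu,q;s_1)$. Move $s_1$ to $\sigma_1=-1$ and apply Lemma \ref{lem:V3}. The right side of \eqref{start} becomes
\[
 \frac{\overline{\omega(\ell)}}{MQ}\sum_{j,q}\frac1{jw}\sum_{m\neq0}\ \sum_{\mu\bmod q}B_q(m,\mu)\sum_\pm\sum_{n\geq1}A(n,d)e\Big(\pm\frac{nx}{q/d}\Big)I,
\]
where $x$ is the inverse of $\mu/d$ modulo $q/d$, and
\[
 I=\frac{q^2Mw}{dn|m|}\iint\widetilde\Phi_{jw}(s_1,s_2)\gamma_\pi^\pm(s_1)\gamma_f^{\sgn m}(s)\Big(\frac{d^2n}{q^3}\Big)^{s_1}\Big(\frac{|m|}{\ell M^2w^2}\Big)^s\frac{\dd s_1\dd s_2}{(2\pi i)^2}.
\]
In each $I$, the lines may be placed anywhere in $\sigma_1,\sigma_2\leq1/2$. Moving them far to the left and using \eqref{gamma} and \eqref{mellin}, we may restrict, with negligible total error, to
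\[
 d^2n\lle\frac{(MwU)^3}{LN},\qquad|m|\lle\frac{(Mw)^2(T+U)^2}N.
\]
For these terms take $\sigma_1=\sigma_2=1/2$. By \eqref{mellin}, only $\eta\lle1$ and $\tau\lle U$ matter.

Fix $j$, $\eta$, the two signs, the parities $\delta$ of the two gamma factors, and one of the three classes. Split dyadically into $w\sim C$, $|m|\sim P$ and $d^2n\sim X$. Split the $\tau$-integral smoothly into pieces supported in $[Y,2Y]$ or $[-2Y,-Y]$ with $Y\geq1$, and one piece supported in $[-2,2]$, for which we set $Y=1$. Put
\[
 \theta=jC/Q\ll1,\qquad P_0=LMT^2/K.
\]
Since $U\asymp K/\theta$ and $wU=KQ/j$, the ranges satisfy
\begin{equation}\label{ranges}
 X\lle(MK)^2Q/j,\qquad P\lle(\theta+K/T)^2P_0,\qquad Y\lle K/\theta.
\end{equation}
We conclude that
\begin{equation}\label{toblocks}
 \sum_\ell\alpha_\ell S_\ell(N)\lle R^{1/2}+\sum_{j\ll Q}\sup|\mathcal B|.
\end{equation}
The supremum is over the choices just made, and
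\[
 \mathcal B=\sum_\ell\alpha_\ell\sum_{q,m,\mu}\Big(\frac q{LN|m|}\Big)^{1/2}B_q(m,\mu)\sum_{d^2n\sim X}\frac{A(n,d)}{\sqrt n}e\Big(\pm\frac{nx}{q/d}\Big)H(d^2n\xi),
\]
where $(q,m,\mu)$ runs over the chosen class and ranges, and
\[
 \xi=\frac{\ell M^2w^2}{q^3|m|},\qquad H(y)=\int F(\tau)e^{i\phi(\tau)}y^{i\tau}\dd\tau,\qquad\phi(\tau)=\phi_\pi(\tau)+\phi_f(t+\eta-\tau).
\]
The amplitude $F$ is the cutoff in $\tau$ times $\sqrt N\,\widetilde\Phi_{jw}/(MQjw)$, up to a bounded factor independent of $\tau$. It depends on $(\ell,m,w)$ but not on $n$ or $\mu$. By \eqref{mellin} and $LN=MKQ^2$, we have $F^{(i)}\ll Y^{-i}$ for all $i\geq0$.

\section{Applying Cauchy and Poisson}\label{sec:cauchy}

Group the terms of $\mathcal B$ by the value of $d$. Put $D=M$ if $q=Mw$ and $M\nmid d$, and $D=1$ otherwise. Write $q/d=Dw_1$. Both $D$ and $w_1/w$ depend only on $d$ and the class. We use the index
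\[
 v=(\ell,\,m,\,w,\,x\bmod w_1).
\]
Since $w\mid dw_1$, the pair $(w,x\bmod w_1)$ determines $\mu$ modulo $w$. For a lift $x\bmod Dw_1$, put
\[
 \mathbf B_v(x)=\Big(\frac q{LN|m|}\Big)^{1/2}B_q(m,d\bar x)
\]
if it occurs in $\mathcal B$, and $\mathbf B_v(x)=0$ otherwise. Define $b_v\geq0$ by
\[
 b_v^2=\frac{q\,|\beta_w(m,\mu)|^2}{LN|m|}\ \text{ in class (I)},\qquad b_v^2=M(d,M)\sum_x|\mathbf B_v(x)|^2\ \text{ in (II) and (III)}.
\]
In every class, Lemma \ref{lem:mass} gives
\begin{equation}\label{norm}
 \sum_d\sum_v\rho\,b_v^2\ll\frac{MC^2}{LN}=\frac{\theta^2}{j^2K}.
\end{equation}

Fix a smooth $W\geq\one_{[1,2]}$ supported in $[1/2,3]$. Cauchy's inequality in $(d,n)$ and \eqref{RS} give
\[
 |\mathcal B|^2\ll\sum_dd^2\sum_nW\Big(\frac{d^2n}X\Big)\Big|\sum_v\alpha_\ell H_v(d^2n\xi_v)\sum_x\mathbf B_v(x)e\Big(\pm\frac{nx}{Dw_1}\Big)\Big|^2.
\]
After expanding the square, Poisson summation in $n$ yields
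\begin{equation}\label{Omega}
 |\mathcal B|^2\ll\Omega:=X\sum_d\sum_{v,v'}|\alpha_\ell\alpha_{\ell'}|\sum_{h\in\mathbb Z}|\mathfrak C(h)|\,\Big|\mathfrak J\Big(\pm\frac{hDX}{qq'}\Big)\Big|,
\end{equation}
where
\begin{align*}
 \mathfrak C(h)&=\sum_{xw_1'-x'w_1\equiv h\bmod Dw_1w_1'}\mathbf B_v(x)\overline{\mathbf B_{v'}(x')},\\
 \mathfrak J(\Theta)&=\int W(y)H_v(X\xi_vy)\overline{H_{v'}(X\xi_{v'}y)}\,e(\Theta y)\dd y.
\end{align*}
The sum $\mathfrak C(h)$ is empty unless
\begin{equation}\label{link}
 xw_1'-x'w_1\equiv h\bmod w_1w_1'.
\end{equation}

\begin{lemma}\label{lem:C}
We have
\[
 \mathfrak C(h)\ll b_vb_{v'}\frac{(h,M)^{1/2}}{M^{1/2}(d,M)}.
\]
Moreover, $\mathfrak C(0)=0$ unless $w'=w$, $x'\equiv x\bmod w_1$ and $\ell'm-\ell m'=kw$ for some integer $k$. In that case $\mathfrak C(0)\ll b_vb_{v'}(k,M)/M$.
\end{lemma}

\begin{proof}
For $h=0$, \eqref{link} says that the reduced fractions $x/w_1$ and $x'/w_1'$ agree modulo $1$. Then $w'=w$ and $\mu'\equiv\mu\bmod w$, so $w\mid\ell'm-\ell m'$ by \eqref{support}.

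In the sum $\mathfrak C(h)$, each of $x,x'$ determines the other. In classes (II) and (III), Cauchy's inequality therefore gives $|\mathfrak C(h)|\leq b_vb_{v'}/(M(d,M))$, which suffices.

In class (I) we have $D=M\nmid dw_1w_1'$. Up to a unimodular factor independent of the lift $x$, we have $\mathbf B_v(x)=b_vM^{-1}z(m\overline{\ell d}x)$. Modulo $M$, the congruence reads $x'\equiv(xw_1'-h)\bar w_1$. So Lemma \ref{lem:z} applies, and $b=0$ there exactly when $M\mid h$. For $h=0$ we have $a=\ell m'\overline{\ell'm}$, which is $1$ exactly when $M\mid k$.
\end{proof}

Let $c_0>0$ be a small constant. Put $\Lambda=1$ if $Y\leq c_0|t+\eta|$, and $\Lambda=Y$ otherwise.

\begin{lemma}\label{lem:J}
For every $A\geq0$,
\[
 \textup{(a)}\ \mathfrak J(\Theta)\ll Y\Big(1+\frac{|\Theta|}Y\Big)^{-A},\quad
 \textup{(b)}\ \mathfrak J(\Theta)\ll Y\Big(\frac\Lambda{|\Theta|}\Big)^{1/2},\quad
 \textup{(c)}\ \mathfrak J(0)\ll\frac\Lambda{|\log(\xi_v/\xi_{v'})|}.
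\]
\end{lemma}

\begin{proof}
By Plancherel's theorem, $\int_0^\infty|(y\partial_y)^iH(y)|^2\dd y/y\ll Y^{2i+1}$. Integration by parts and Cauchy's inequality give (a). Since $\xi_v\asymp\xi_{v'}$, (a) implies (b) and (c) when $\Lambda\gg Y$. So assume $c_0^{-1}\leq Y\leq c_0|t+\eta|$. On the interval supporting $F$, \eqref{stirling} gives
\begin{equation}\label{phi}
 \phi''(\tau)=\frac{-3+O(c_0)}\tau,\quad\phi'''(\tau)=\frac{3+O(c_0)}{\tau^2},\quad\phi^{(i)}(\tau)\ll Y^{1-i}\quad(i\geq2).
\end{equation}
Write $\mathfrak J(\Theta)$ as an integral over $(y,\tau,\tau')$ and put $\Delta=\tau-\tau'$. The amplitude is $W(y)F_v(\tau)\overline{F_{v'}(\tau')}$, and the phase is
\[
 \varphi=2\pi\Theta y+\Delta\log(X\xi_vy)+\phi(\tau)-\phi(\tau')+\tau'\log(\xi_v/\xi_{v'}).
\]

If $\Theta=0$, the $y$-integral is $O((1+|\Delta|)^{-3})$ and does not depend on $\tau'$. For fixed $\Delta$, the function $F_v(\tau'+\Delta)\overline{F_{v'}(\tau')}e^{i(\phi(\tau'+\Delta)-\phi(\tau'))}$ has derivative $O((1+|\Delta|)/Y)$. One integration by parts in $\tau'$ proves (c).

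For (b) we may assume $|\Theta|\geq1$, by (a). Unless $|\Delta|\asymp|\Theta|$, the $y$-integral is $O((|\Theta|+|\Delta|)^{-2})$. We may thus restrict smoothly to $|\Delta|\asymp|\Theta|$, at the cost of $O(Y/|\Theta|)$, and treat the two signs of $\Delta$ separately. What remains is empty unless $\Theta\ll Y$. By \eqref{phi}, the Hessian determinant of $\varphi$ in $(y,\tau,\tau')$ is
\[
 \frac1{y^2}\Big(\Delta\,\phi''(\tau)\phi''(\tau')-\int_{\tau'}^\tau\phi'''\Big)=\frac{(9-3+O(c_0))\Delta}{y^2\tau\tau'},
\]
which has size $|\Theta|/Y^2$. In the variables $(y,\tau'/Y,\Delta/\Theta)$, the function $\varphi/\Theta$ therefore has Hessian determinant of size $1$. Its derivatives of order $\geq2$ are bounded, as one sees from \eqref{phi} and $\phi(\tau)-\phi(\tau')=\Delta\int_0^1\phi'(\tau'+u\Delta)\dd u$. Lemma \ref{lem:hess} bounds the integral by $O(Y|\Theta|\cdot|\Theta|^{-3/2})$.
\end{proof}

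All these bounds and conditions are symmetric under $(v,v',h)\mapsto(v',v,-h)$. After inserting them in \eqref{Omega}, we may therefore replace $|\alpha_\ell\alpha_{\ell'}|b_vb_{v'}$ by $|\alpha_{\ell'}|^2b_v^2$, by the inequality of arithmetic and geometric means. It remains to count the $v'$ for given $v$ and $\ell'$, and to apply \eqref{norm}. Note that $\|\alpha\|^2\lle1/L\leq\rho$.

\section{The zero frequency}\label{sec:zero}

Let $\Omega_0$ be the part of $\Omega$ with $h=0$. By Lemma \ref{lem:C}, the data $v,\ell',k$ determine $v'$.

If $k=0$, then $\ell'=\ell$ or $\ell\mid m$. So the sum of $|\alpha_{\ell'}|^2$ over the possible $\ell'$ is at most $\rho\|\alpha\|^2\lle\rho/L$. Here we use $\mathfrak J(0)\ll Y$.

If $k\neq0$, then $k\ll LP/C$ and $|\log(\xi_v/\xi_{v'})|\asymp|k|C/(LP)$. By Lemmas \ref{lem:C} and \ref{lem:J}(c), the sum over these $k$ contributes a factor
\[
 \ll\sum_{0<|k|\ll LP/C}\frac{(k,M)}M\cdot\frac{\Lambda LP}{|k|C}\lle\frac{\Lambda LP}{MC}.
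\]
Now use \eqref{norm} and \eqref{ranges}, noting that $X/C\lle(MK)^2/\theta$. We obtain
\begin{equation}\label{zero}
 \Omega_0\lle\frac{X\theta^2}{j^2K}\Big(\frac YL+\frac{\Lambda LP}{MC}\Big)\lle\frac1{j^2}\big(R+\theta\Lambda MKLP\big).
\end{equation}

\section{The non-zero frequencies}\label{sec:nonzero}

Fix $d$, $v$, $\ell'$ and $h\neq0$. Since $(x,w_1)=1$, the congruence \eqref{link} determines $w_1'$ modulo $w_1$, and hence determines $w'\sim C$. It then determines $x'$ modulo $w_1'$, hence $\mu'$ modulo $w'$, and hence $m'$ modulo $w'$ by \eqref{support}. So there are $O(1+P/C)$ choices of $v'$.

Put $h_0=(d,M)MC^2/X$. In every class $qq'/(DX)\ll h_0$, so the argument of $\mathfrak J$ in \eqref{Omega} has modulus $\gg|h|/h_0$. By Lemmas \ref{lem:C} and \ref{lem:J}(a),(b), the sum over $h$ contributes, up to a negligible error, a factor
\[
 \ll\sum_{0<|h|\lle h_0Y}\frac{(h,M)^{1/2}}{M^{1/2}(d,M)}\,Y\Big(\frac{\Lambda h_0}{|h|}\Big)^{1/2}\lle\frac{C^2Y(MY\Lambda)^{1/2}}X.
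\]
With \eqref{norm} and $\theta Y\lle K$, this gives
\begin{equation}\label{nonzero}
 \Omega-\Omega_0\lle\frac1{j^2}\big(1+\theta(C+P)C(MY\Lambda)^{1/2}\big).
\end{equation}

\section{Proof of Proposition \ref{prop}}\label{sec:end}

We have $Q_0^2=MTP_0$ and $P_0\geq MT$. By \eqref{param}, $P_0\asymp(MK)^{3/2}/L$. Hence
\[
 MK\leq Q_0\leq P_0,\qquad R\asymp(MK)^{1/2}P_0Q_0.
\]
Put $\theta_1=\theta+K/T\ll1$, so that $P\lle\theta_1^2P_0$ and $C\lle\theta_1Q_0$. We claim that
\begin{equation}\label{key}
 \theta\,\theta_1^2(Y\Lambda)^{1/2}\lle K^{1/2}.
\end{equation}
If $\Lambda=1$, this follows from $\theta Y\lle K$. Otherwise $T\lle Y\lle K/\theta$, so $\theta_1\lle K/T$. The left side is then $\lle K^3/T^2\leq K^{1/2}$, by \eqref{param}.

Since $\Lambda\leq Y$ and $L\ll M^{1/2}$, it follows from \eqref{key} that
\begin{gather*}
 \theta\Lambda MKLP\lle MK^{3/2}LP_0\ll(MK)^{3/2}P_0\ll R,\\
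 \theta(C+P)C(MY\Lambda)^{1/2}\lle(MK)^{1/2}P_0Q_0\ll R.
\end{gather*}
So \eqref{Omega}, \eqref{zero} and \eqref{nonzero} give $\mathcal B\lle R^{1/2}/j$. Summing over $j$ in \eqref{toblocks} yields \eqref{goal}. This proves Proposition \ref{prop}, and with it Theorem \ref{thm}. \qed

\begin{thebibliography}{99}

\bibitem{BK} V. Blomer and R. Khan, Twisted moments of $L$-functions and spectral reciprocity. \emph{Duke Math. J.} 168 (2019), 1109--1177.

\bibitem{Deligne} P. Deligne, La conjecture de Weil. II. \emph{Publ. Math. IH\'ES} 52 (1980), 137--252.

\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, Bounds for automorphic $L$-functions. \emph{Invent. Math.} 112 (1993), 1--8.

\bibitem{FKMS} \'E. Fouvry, E. Kowalski, Ph. Michel and W. Sawin, Lectures on applied $\ell$-adic cohomology. arXiv:1712.03173.

\bibitem{Goldfeld} D. Goldfeld, \emph{Automorphic forms and $L$-functions for the group $\GL(n,\mathbb R)$}. Cambridge University Press, 2006.

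\bibitem{GL} D. Goldfeld and X. Li, Voronoi formulas on $\GL(n)$. \emph{Int. Math. Res. Not.} 2006, Art. ID 86295.

\bibitem{Han} A. Han, Subconvexity for $\GL(3)\times\GL(2)$ $L$-functions in the $\GL(2)$ spectral aspect. arXiv:2612.09870.

\bibitem{HX} B. Huang and Z. Xu, Hybrid subconvexity bounds for twists of $\GL(3)\times\GL(2)$ $L$-functions. arXiv:2103.11361.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}. AMS Colloquium Publications 53, 2004.

\bibitem{Katz} N. M. Katz, \emph{Exponential sums and differential equations}. Annals of Mathematics Studies 124, Princeton University Press, 1990.

\bibitem{Leung} W. H. Leung, Hybrid subconvexity bound for $L(1/2,\mathrm{Sym}^2f\otimes\rho)$ via the delta method. arXiv:2103.11252.

\bibitem{Li} X. Li, Bounds for $\GL(3)\times\GL(2)$ $L$-functions and $\GL(3)$ $L$-functions. \emph{Ann. of Math.} 173 (2011), 301--336.

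\bibitem{LMS} Y. Lin, Ph. Michel and W. Sawin, Algebraic twists of $\GL_3\times\GL_2$ $L$-functions. arXiv:1912.09473.

\bibitem{LinSun} Y. Lin and Q. Sun, Analytic twists of $\GL_3\times\GL_2$ automorphic forms. \emph{Int. Math. Res. Not.} 2021, 15143--15208.

\bibitem{LWY} J. Liu, Y. Wang and Y. Ye, A proof of Selberg's orthogonality for automorphic $L$-functions. \emph{Manuscripta Math.} 118 (2005), 135--149.

\bibitem{MV} Ph. Michel and A. Venkatesh, The subconvexity problem for $\GL_2$. \emph{Publ. Math. IH\'ES} 111 (2010), 171--271.

\bibitem{MS} S. D. Miller and W. Schmid, Automorphic distributions, $L$-functions, and Voronoi summation for $\GL(3)$. \emph{Ann. of Math.} 164 (2006), 423--488.

\bibitem{MunshiIII} R. Munshi, The circle method and bounds for $L$-functions III. \emph{J. Amer. Math. Soc.} 28 (2015), 913--938.

\bibitem{MunshiTwists} R. Munshi, Twists of $\GL(3)$ $L$-functions. arXiv:1604.08000.

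\bibitem{Munshi} R. Munshi, Subconvexity for $\GL(3)\times\GL(2)$ $L$-functions in $t$-aspect. arXiv:1810.00539.

\bibitem{Sharma} P. Sharma, Subconvexity for $\GL(3)\times\GL(2)$ twists, with an appendix by W. Sawin. arXiv:1906.09493.

\bibitem{WY} J. Wu and Y. Ye, Hypothesis H and the prime number theorem for automorphic representations. \emph{Funct. Approx. Comment. Math.} 37 (2007), 461--471.

\end{thebibliography}
\end{document}
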